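\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newcommand{\OkM}{\textsc{Ordered $k$-Median}\xspace}
\newcommand{\pCentrum}{\textsc{$p$-Centrum}\xspace}
\newcommand{\kCenter}{\textsc{$k$-Center}\xspace}
\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Greedy Coreset for Ordered Weighted Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Jiang, Krauthgamer and Wu (2019) proved that any $n$ points in $\R^d$
can be replaced by $O_{\eps,d}(k^2\log^2 n)$ weighted points that preserve the
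\OkM objective within factor $1\pm\eps$, for all centers and all weight vectors at once.
We give a one-page proof of this theorem from first principles.
The construction repeats a single step: find the smallest ball that holds a fixed
fraction of the remaining points, and replace these points by its center.
The analysis uses a volume bound, the pigeonhole principle and the triangle inequality.

The same proof reduces the size to $2k(9/\eps)^d\ln(en/k)$.
A separate argument shows that this dependence on $k$ and $n$ is optimal.
\end{abstract}

\section{Introduction}

Ordered weighted clustering is a family of objectives in which a point counts
for more when it is served worse.
Let $X\subset\R^d$ be a set of $n$ points, and let $v_1\ge\cdots\ge v_n\ge0$ be a
\emph{weight vector}. Given a set $C\subset\R^d$ of $k$ centers, sort the Euclidean
distances $\dist(x,C):=\min_{c\in C}\dist(x,c)$, for $x\in X$, as $a_1\ge\cdots\ge a_n$.
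The \OkM objective is
\[
  \cost_v(X,C):=\sum_{i=1}^n v_i\,a_i .
\]
When $v$ consists of $p$ ones followed by zeros, we get the \pCentrum objective,
written $\cost_p(X,C)$. Its extreme cases $p=1$ and $p=n$ are \kCenter and \kMedian.

One often has to compress the data before knowing which of these objectives will be needed.
A multiset $D$ of $n$ points in $\R^d$ is a \emph{simultaneous $\eps$-coreset} of $X$ if
\[
  \cost_v(D,C)\in(1\pm\eps)\cost_v(X,C)
  \qquad\text{for all weight vectors $v$ and all $C\subset\R^d$ with $|C|=k$.}
\]
It is stored as a list of distinct points with integer multiplicities,
and the length of this list is its \emph{size}.

The main theorem of Braverman, Jiang, Krauthgamer and Wu~\cite[Theorems 1.1 and 4.6]{BJKW19}
states that for every $\eps\in(0,1)$, a simultaneous $\eps$-coreset of size
$O(\eps^{-d}k^2\log^2 n)$ exists and can be computed in polynomial
time.\footnote{The $O(\cdot)$ hides a factor $2^{O(d)}$, as their construction uses
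$O(1/\eps)^d$ lines through each center, and we follow the same convention.
Their formal statement has $\eps^{-d}$, while its proof concludes with $\eps^{-d-1}$.
We obtain the smaller of the two.}

\subsection{Our Contribution}

We give a short and self-contained proof of this theorem, with a better bound.

\begin{theorem}[informal version of Theorem~\ref{thm:main}]
A deterministic greedy algorithm computes, in time polynomial in $n$ and $d$,
a simultaneous $\eps$-coreset for \OkM of size $O(\eps^{-d}k\log n)$
that consists of input points.
\end{theorem}

The only earlier proof that we know of is the original one, which has five stages.
It reduces \OkM to \pCentrum for $O(\eps^{-1}\log n)$ values of $p$.
For each of them, it calls a constant-factor approximation algorithm such as that of~\cite{CS19}.
It projects the data onto lines through the resulting centers.
For each $p$, it cuts the lines into intervals of two kinds and bounds the error of
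replacing each interval by its mean, using a hybrid point set and geometric lemmas of
Har-Peled and Kushal~\cite{HK07}.
Finally, it overlays the partitions obtained for the different $p$.

None of these stages appears here, and no clustering result is used as a black box.
The whole proof consists of two textbook facts (Section~\ref{sec:prelim}),
one pigeonhole lemma (Section~\ref{sec:basic}) and a summation (Section~\ref{sec:main}).

As a complement, Theorem~\ref{thm:lb} gives a lower bound of $\Omega(k\log(n/k))$.
For fixed $\eps\le1/2$ and $d$, this closes the gap between
$\Omega(\log n)$ and $O(k^2\log^2n)$ left in~\cite{BJKW19}.
That paper also gives a coreset of size independent of $n$ for a \emph{single} \pCentrum
objective; we neither use nor reprove that result.

\subsection{Overview of Techniques}

We form the coreset by moving each point to a nearby representative.
Since the objective is a norm of the vector of distances, the error is at most the same norm
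of the vector of movements. This norm ignores the order of the coordinates.
We may therefore charge the movement of one point to the distance between $C$ and an
unrelated point, provided that no distance is charged many times.

Suppose that $m$ points still lack a representative.
Whatever $C$ is, half of them lie within distance $a_{\lceil m/2\rceil}$ of it.
By pigeonhole, some ball of radius $\frac\eps2a_{\lceil m/2\rceil}$ holds an
$\Omega(\eps^d/k)$ fraction of them. The algorithm does not know $C$, but it can take the
\emph{smallest} ball that holds this fraction, and this choice is good for every $C$.
Read from last to first, the movements are then at most
$\frac\eps2(a_1,a_1,a_2,a_2,\ldots)$, so each distance is charged at most twice.

\subsection{Related Work}

The ingredients of our proof have clear precedents.
Moving points to nearby representatives is the method of Agarwal and Procopiuc~\cite{AP02}
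for \kCenter, and of Har-Peled and Mazumdar~\cite{HM04}, who obtained size
$O(\eps^{-d}k\log n)$ for \kMedian. Both build a grid from an approximate solution
for the objective at hand.
Removing a fraction of the points in each round, and charging its radius to points that
every solution must leave far away, is the idea behind the successive sampling of
Mettu and Plaxton~\cite{MP04}; see also~\cite{FL11}.
Repeatedly removing the smallest ball that holds a fixed \emph{number} of points is the
quorum clustering of Carmi et al.~\cite{CDHKS05}.
What we add is the observation that this greedy rule, run with a suitable fixed fraction,
already outputs a coreset, and does so for all weight vectors.

Kumar and Kleinberg~\cite{KK06} compared sorted distance vectors coordinate by coordinate.
Their work and its successors~\cite{GM06,GMS23} show that $O(k\log n)$ centers give a
constant-factor approximation for all monotone symmetric norms at once.
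For one given norm, Pulyassary and Swamy~\cite{PS26} achieve a constant factor with $O(k)$
adaptively sampled centers. These results produce good solutions, rather than $\eps$-coresets.

Coresets that serve many objectives were introduced by Bachem, Lucic and
Lattanzi~\cite{BLL18}, for sums of powers of distances.
Recently, Dallal and Krauthgamer~\cite{DK26} constructed a coreset for min-sum $k$-clustering
in which, as here, points in denser regions move less.
Their construction uses an estimate of the optimum and a net at each scale.

\section{Preliminaries}
\label{sec:prelim}

Balls are closed and may have radius $0$. We assume $k\le n$, since otherwise $X$ is itself
a coreset of size below $k$. For a weight vector $v$ and $z\in\R^n$, let
\[
  \|z\|_v:=\max_{\sigma}\sum_{i=1}^n v_i\,|z_{\sigma(i)}| ,
\]
where $\sigma$ ranges over the permutations of $[n]$.
Each sum satisfies the triangle inequality and is non-decreasing in every $|z_j|$,
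hence so does $\|\cdot\|_v$. The maximum is attained by listing the $|z_j|$ from largest
to smallest, so $\cost_v(X,C)=\|(\dist(x,C))_{x\in X}\|_v$, and likewise for multisets.

We also need the usual volume bound.

\begin{lemma}\label{lem:cover}
For $\eps\in(0,1)$, a ball of radius $\rho\ge0$ in $\R^d$ can be covered by at most
$(9/\eps)^d$ sets of diameter at most $\eps\rho/2$.
\end{lemma}

\begin{proof}
By scaling, it suffices to cover the unit ball. Take a maximal set $N$ of its points with
pairwise distances greater than $\eps/4$. The balls of radius $\eps/4$ around $N$ cover it,
by maximality. The balls of radius $\eps/8$ around $N$ are disjoint and lie in a ball of
radius $1+\eps/8$, so $|N|\le(1+8/\eps)^d\le(9/\eps)^d$.
\end{proof}

\section{The Basic Step: Finding One Dense Ball}
\label{sec:basic}

The construction has a single parameter,
\[
  t:=2k\,(9/\eps)^d .
\]
A ball is \emph{dense} for a non-empty set $R\subseteq X$ if its center belongs to $R$
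and it contains at least $|R|/t$ points of $R$.

\begin{lemma}\label{lem:dense}
Let $C\subset\R^d$ be any set of $k$ centers, and let $a_1\ge\cdots\ge a_n$ be the distances
from the points of $X$ to $C$. Then every $R\subseteq X$ with $|R|=m\ge1$ has a dense ball
of radius $\frac{\eps}{2}\,a_{\lceil m/2\rceil}$.
\end{lemma}

\begin{proof}
Let $\rho:=a_{\lceil m/2\rceil}$. At most $\lceil m/2\rceil-1<m/2$ points of $X$ are farther
than $\rho$ from $C$. Thus the $k$ balls of radius $\rho$ around $C$ contain more than $m/2$
points of $R$. By Lemma~\ref{lem:cover}, these balls are covered by at most $t/2$ sets of
diameter at most $\eps\rho/2$. One of the sets contains at least $m/t$ points of $R$,
and the ball of radius $\eps\rho/2$ around any of these points is dense.
\end{proof}

\section{Simultaneous Coreset for \OkM}

We now repeat the basic step until no point is left.
The lower bound in Section~\ref{sec:lb} is not needed for the main theorem.

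\subsection{The Greedy Coreset in $\R^d$}
\label{sec:main}

\begin{theorem}\label{thm:main}
For all $k\in[n]$ and $\eps\in(0,1)$, every $n$-point set $X\subset\R^d$ has a simultaneous
$\eps$-coreset for \OkM of size at most $2k(9/\eps)^d\ln(en/k)$.
It consists of points of $X$, and can be computed deterministically with $O(dn^3)$
arithmetic operations.
\end{theorem}

\begin{proof}
\textbf{Construction.}
Start with $R:=X$, and repeat the following round while $R\ne\emptyset$.
\begin{quote}
Let $B$ be a dense ball for $R$ of smallest radius.
For every $x\in R\cap B$, let $\pi(x)$ be the center of $B$, and delete $x$ from $R$.
\end{quote}
Output the multiset $D:=\{\pi(x):x\in X\}$.
To find $B$, select for each $y\in R$ the $\lceil|R|/t\rceil$-th smallest squared distance
from $y$ to the points of $R$ (including $y$), and minimize over $y$.
This takes $O(dn^2)$ operations. Every round deletes a point, so there are at most $n$ rounds.

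\medskip\noindent\textbf{Coreset Size.}
Each round adds one distinct point to $D$ and multiplies $|R|$ by at most $1-1/t\le e^{-1/t}$.
After $\lceil t\ln(n/k)\rceil$ rounds at most $k$ points remain, and hence at most $k$ rounds.
The size of $D$ is therefore at most $t\ln(n/k)+1+k\le t\ln(en/k)$.

\medskip\noindent\textbf{Coreset Accuracy.}
Fix $v$ and $C$, and let $a_1\ge\cdots\ge a_n$ be the sorted distances from the points of $X$ to $C$.
Name the points $x_1,\ldots,x_n$ in \emph{reverse order of deletion}, breaking ties arbitrarily.
The round that deletes $x_i$ starts with $x_1,\ldots,x_i\in R$, so with $|R|=m\ge i$.
Since it picks a smallest dense ball, Lemma~\ref{lem:dense} gives
\[
  |\dist(\pi(x_i),C)-\dist(x_i,C)|
  \;\le\;\dist(\pi(x_i),x_i)
  \;\le\;\tfrac\eps2\,a_{\lceil m/2\rceil}
  \;\le\;\tfrac\eps2\,a_{\lceil i/2\rceil}.
\]
By the triangle inequality and the monotonicity of $\|\cdot\|_v$,
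\[
  |\cost_v(D,C)-\cost_v(X,C)|
  \;\le\;\frac\eps2\,\bigl\|(a_{\lceil i/2\rceil})_{i\in[n]}\bigr\|_v
  \;=\;\frac\eps2\sum_{i=1}^n v_i\,a_{\lceil i/2\rceil}
  \;\le\;\eps\sum_{j=1}^n v_j\,a_j .
\]
The equality holds because $(a_{\lceil i/2\rceil})_i$ is already sorted.
The last inequality holds because $v_i\le v_{\lceil i/2\rceil}$, and each $j$ equals
$\lceil i/2\rceil$ for at most two indices $i$. The right-hand side is $\eps\cdot\cost_v(X,C)$.
\end{proof}

\begin{remark}
The same $D$ preserves every monotone symmetric norm $f$ of the distance vector.
Indeed, $(a_1,a_1,a_2,a_2,\ldots)=(a_1,0,a_2,0,\ldots)+(0,a_1,0,a_2,\ldots)$,
and each summand has norm at most $f(a_1,\ldots,a_n)$.
The size and accuracy bounds also hold in any metric space in which each ball is covered by
$2^d$ balls of half the radius. They use the geometry of $\R^d$ only through
Lemma~\ref{lem:cover}, which then follows by halving the radius $\lceil\log_2(4/\eps)\rceil$ times.
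\end{remark}

\subsection{Lower Bound for Simultaneous Coresets}
\label{sec:lb}

For $k=d=1$, a lower bound of $\Omega(\eps^{-1/2}\log n)$ is proved
in~\cite[Theorem 4.9]{BJKW19}, using an instance whose \pCentrum cost grows like $\sqrt p$.
We borrow this square-root profile, and gain a factor of $k$ for constant $\eps$.

\begin{theorem}\label{thm:lb}
For all $d\ge1$, $k\ge3$ and $n\ge5^8k$, there is an $n$-point set $X\subset\R^d$ for which
every simultaneous $\frac12$-coreset has size $\Omega(k\log(n/k))$.
\end{theorem}

The idea is to keep a third of the centers in reserve.
If the coreset has few distinct points at some scale, we put the spare centers on them.
This erases that scale from the coreset, but not from $X$.

\begin{proof}
We may use fewer than $k$ centers, since the others can be placed very far away.
Identify $\R$ with the first coordinate axis. Let $h:=\lfloor k/3\rfloor$, and define
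\[
  C_0:=\{0,3,6,\ldots,3(2h-1)\},
  \qquad
  x_i:=3\,(i\bmod 2h)+1/\sqrt i\quad\text{for } i\in[n].
\]
Then $\dist(x_i,C_0)=1/\sqrt i$. Let $D$ be a simultaneous $\frac12$-coreset of
$X:=\{x_1,\ldots,x_n\}$. List it as $y_1,\ldots,y_n$ by non-increasing distance to $C_0$,
keeping copies of the same point consecutive. For every $q\in[n]$,
\begin{equation}\label{eq:profile}
  q\cdot\dist(y_q,C_0)\;\le\;\cost_q(D,C_0)\;\le\;\frac32\sum_{i=1}^q\frac1{\sqrt i}\;\le\;3\sqrt q .
\end{equation}

Let $q$ be a positive multiple of $2h$ with $5^8q\le n$. We claim that
$y_q,\ldots,y_{5^8q}$ include more than $h$ distinct points.
Suppose not. Add these points to $C_0$ to get a set $C$ of at most $3h\le k$ centers,
and let $p:=5^4q$. By~\eqref{eq:profile}, the points before $y_q$ have total distance at most
$3\sqrt q$ to $C$, and each point after $y_{5^8q}$ has distance at most $3/\sqrt{5^8q}$. Hence
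\[
  \cost_p(D,C)\;\le\;3\sqrt q+\frac{3p}{\sqrt{5^8q}}\;=\;6\sqrt q .
\]
Now consider the $2h$ disjoint slabs $\{z\in\R^d: c-1\le z_1<c+2\}$, for $c\in C_0$.
Each contains $p/(2h)$ of the points $x_1,\ldots,x_p$, and at least $h$ of them contain no new
center. A point $x_i$ in such a slab is at distance at least $1$ from every new center,
so $\dist(x_i,C)=1/\sqrt i$. Hence
\[
  \cost_p(X,C)\;\ge\;\frac p2\cdot\frac1{\sqrt p}\;=\;12.5\sqrt q\;>\;2\cost_p(D,C).
\]
This contradicts the coreset property and proves the claim.

By the claim, $y_i\ne y_{i+1}$ for at least $h$ indices $i$ in the range $q\le i<5^8q$.
Taking $q=2h\cdot5^{8j}$ for $j=0,1,\ldots$ gives $\lfloor\log_{5^8}(n/(2h))\rfloor$
disjoint ranges. Since copies of a point are consecutive, the size of $D$ is at least
$h\lfloor\log_{5^8}(n/(2h))\rfloor=\Omega(k\log(n/k))$.
\end{proof}

\end{document}
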